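\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newcommand{\rd}{\,\mathrm{d}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\bx{{\bf x}}
\def\by{{\bf y}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}
\def\cT{\mathcal{T}}
\def\supp{\textnormal{supp\,}}

\begin{document}

\title{The support of the Riesz equilibrium measure on a torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the probability measure which minimizes the Riesz energy $\iint|\bx-\by|^{-s}\rd\mu(\bx)\rd\mu(\by)$, $0<s<1$, on a torus in $\mathbb{R}^3$ with radii $R>r$. Its support is the whole torus for $s=1$, and it lies in the outer half for the logarithmic energy, by a theorem of Hardin, Saff and Stahl. We prove that for $R\ge 2r$ and every $0<s<1$ the support is a single band around the outer equator, possibly the whole torus. For arbitrary $R>r$ we confirm the behavior seen in numerical experiments: the support is a band in the outer half when $s$ is small, and the whole torus when $s$ is close to $1$. For thin tori we show that the band closes at exactly one exponent, asymptotic to $\log(3\pi/4)/\log(R/r)$, and we find the limiting width of the band as a function of $(R/r)^s$. The main tool is a maximum principle along the meridian, which comes from a pair of fourth-order differential inequalities in toroidal coordinates.
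\end{abstract}

\section{Introduction}

For $R>r>0$, let $\cT\subset\mathbb{R}^3$ be the torus formed by the points
\begin{equation}
    \big((R+r\cos\vartheta)\cos\phi,\ (R+r\cos\vartheta)\sin\phi,\ r\sin\vartheta\big),\quad \vartheta,\phi\in[-\pi,\pi]\,.
\end{equation}
This paper is about the Riesz energy
\begin{equation}
    \cE_s[\mu]=\int_{\cT}U^\mu\rd\mu,\quad U^\mu(\bx)=\int_{\cT}|\bx-\by|^{-s}\rd\mu(\by)\,,
\end{equation}
of a probability measure $\mu$ on $\cT$. As usual, $s=0$ refers to the kernel $-\log|\bx-\by|$. We write $A=R/r$ for the aspect ratio, and we call
\begin{equation}
    \cB_\beta=\{\bx\in\cT:|\vartheta|\le\beta\},\quad 0<\beta\le\pi\,,
\end{equation}
a \emph{band}. Thus $\cB_{\pi/2}$ is the outer half of the torus, where the Gauss curvature is nonnegative, and $\cB_\pi=\cT$. We start from the variational characterization of the minimizer.

\begin{proposition}\label{prop_EL}
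    Let $0<s<1$. Then $\cE_s$ has a unique minimizer $\mu_s$, the \emph{equilibrium measure}. It is invariant under rotations about the axis and under $\vartheta\mapsto-\vartheta$. Among rotation invariant probability measures, it is characterized by the existence of a constant $W$ such that
    \begin{equation}\label{EL}
        U^\mu=W\quad\textnormal{on }\supp\mu,\qquad U^\mu\ge W\quad\textnormal{on }\cT\,.
    \end{equation}
\end{proposition}

\begin{proof}
The minimizer exists, is unique, and is characterized by Frostman's conditions, namely $U^\mu\le W$ on $\supp\mu$ and $U^\mu\ge W$ on $\cT$ outside a set of zero capacity \cite[Sections 4.1, 4.2, 4.4]{BHS19}. Uniqueness gives the symmetries. The potential of a rotation invariant measure is continuous on $\cT$ by Lemma \ref{lem_k} below, and nonempty open subsets of $\cT$ have positive capacity. Hence the exceptional set is empty.
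\end{proof}

At the two ends of the range of $s$ the following is known.
\begin{itemize}
    \item For $s=1$, the minimizer is the charge distribution of a conductor. Its potential is constant on $\cT$, and its density is smooth and, by Hopf's lemma, strictly positive.
    \item For $s=0$, the minimizer is supported in $\cB_{\pi/2}$ \cite{HSS07}.
\end{itemize}
Our main result describes the support between these two cases.

\begin{theorem}\label{thm_main}
    Assume $R\ge2r$ and $0<s<1$. Then
    \begin{equation}
        \supp\mu_s=\cB_\beta\,,
    \end{equation}
    for some $\beta=\beta(A,s)\in(0,\pi]$. On $\{|\vartheta|<\beta\}$ the measure $\mu_s$ has a smooth and strictly positive density. If $\beta<\pi$, then $U^{\mu_s}$ is a strictly increasing function of $|\vartheta|\in[\beta,\pi]$.
\end{theorem}

Proper bands and full support both occur inside the range $0<s<1$, whatever the aspect ratio.

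\begin{theorem}\label{thm_ends}
    For every $R>r$ there are $0<s_0<s_1<1$, depending on $A$, such that
    \begin{enumerate}
        \item if $0<s<s_0$, then $\supp\mu_s=\cB_\beta$ for some $\beta\in(0,\pi/2)$;
        \item if $s_1<s<1$, then $\supp\mu_s=\cT$.
    \end{enumerate}
\end{theorem}

For thin tori the passage from one regime to the other can be computed. It is governed by the function
\begin{equation}\label{B}
    B(\beta)=\frac14\big(3\sin\beta+2\beta-\beta\cos\beta\big)\,.
\end{equation}
Since $4B'(\beta)=2+2\cos\beta+\beta\sin\beta$, this function increases strictly from $0$ to $3\pi/4$ on $[0,\pi]$.

\begin{theorem}\label{thm_thin}
    If $A$ is sufficiently large, then there is $s_*(A)\in(0,1)$ such that, for $0<s<1$, we have $\supp\mu_s=\cT$ if and only if $s\ge s_*(A)$. As $A\to\infty$,
    \begin{equation}\label{thm_thin_1}
        s_*(A)\sim\frac{\log(3\pi/4)}{\log A}\,,
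    \end{equation}
    and
    \begin{equation}\label{thm_thin_2}
        \sup_{0<s<1}\Big|B\big(\beta(A,s)\big)-\min\Big\{A^s,\frac{3\pi}{4}\Big\}\Big|\to0\,.
    \end{equation}
\end{theorem}

Two questions are not answered here. We do not know whether the support is a band when $r<R<2r$ and $s_0\le s\le s_1$, and we prove that there is only one critical exponent only when $A$ is large.

The letter $C$ stands for an absolute positive constant whose value may change from line to line.

\subsection{Background of the problem}

For $0\le s<2$, the equilibrium measure is the limit distribution, as $N\to\infty$, of the $N$-point configurations of minimal Riesz energy \cite[Chapter 4]{BHS19}. Such configurations are used to discretize surfaces, and the torus is a leading example in the survey of Hardin and Saff \cite{HS04}. The computations discussed in \cite{HS04,HSS07,BHS07} indicate that the points stay away from the inner part of the torus when $s$ is small, and spread over all of it as $s$ approaches $1$.

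Hardin, Saff and Stahl \cite{HSS07} explained this for $s=0$. They averaged the kernel over rotations, and found a kernel in the meridian half-plane which is monotone along horizontal lines. Brauchart, Hardin and Saff \cite{BHS07,BHS09} took up the range $0<s<1$, where this monotonicity is lost. They gave examples of sets of revolution whose equilibrium measure omits a part of the outer boundary. They also showed that, for fixed $s>0$ and certain meridians, the limit of the equilibrium measures as $R\to\infty$ is supported on the full outer boundary, in contrast with the case $s=0$. Theorem \ref{thm_thin} shows that for the torus the change between these two behaviors takes place at $s$ of order $1/\log A$. To our knowledge, the support for $0<s<1$ had not been determined on any torus of finite aspect ratio.

The difficulty is that $|\bx|^{-s}$ is strictly superharmonic in $\mathbb{R}^3$ for $0<s<1$. The maximum and domination principles of classical potential theory \cite{Landkof} then fail, and balayage is not available. Recent results below the Newtonian exponent concern curves \cite{DO25} and polytopes \cite{KM26}.

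\subsection{Convexity arguments for the support}

If a total potential is strictly convex off the support, then the support has no gaps. This observation is classical on the real line \cite[Chapter IV]{ST97}, and it was adapted to meridians of sets of revolution in \cite{HSS07,BHS07}. We use it on an arc of the meridian contained in the outer half. On the rest of the meridian the geometry of the torus acts as a concave external field, and the argument does not apply.

Signs of fourth derivatives have been used for interaction energies in Euclidean space. Carrillo and Shu \cite{CS23} exclude vacuum regions through the sign of the bi-Laplacian of the potential. Damelin and Shu \cite{DS25} combine the evenness of a potential with the positivity of its fourth derivative to determine its sign on the gap of a two-interval support. Lemma \ref{lem_comp} below is an argument of the latter kind. Our operator has lower-order terms, and we apply it to the potential of only a part of the measure.

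\subsection{Strategy of the proof and organization}

In Section \ref{sec_red} we pass to toroidal coordinates, which are classical in the Newtonian case \cite{Hicks}. The potential then takes the form $(k*\nu)/\psi$, where $k$ is a convex kernel on the circle and $\psi$ is explicit. We introduce a fourth-order operator $\cL$ with constant coefficients, and in Section \ref{sec_ineq} we prove that $\cL k>0$, while $\cL\psi\le0$ wherever $\psi$ is convex.

In Section \ref{sec_max} we deduce that, off the support, the potential can have a local maximum only on the inner equator. For this we cut the measure at the supposed maximum. The inner part is handled by the convexity of $k$. The potential of the outer part is smooth and even about the inner equator, and it is handled by $\cL$. In Section \ref{sec_sigma} we study the signed equilibrium measure by Fourier series. The three theorems are proved in Section \ref{sec_main}.

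\section{Reduction to a convolution problem on the circle}\label{sec_red}

By scaling we take $r=1$ and $R=A$. For $0<s\le1$, denote
\begin{equation}
    q=\frac s2,\quad \tau=\sqrt{A^2-1},\quad \lambda=\frac1{A+1},\quad a_n=\frac{(q)_n}{n!}\,,
\end{equation}
where $(q)_n=q(q+1)\cdots(q+n-1)$. We replace $\vartheta$ by the toroidal angle $\theta$, defined by
\begin{equation}\label{theta}
    \cos\vartheta=\frac{A\cos\theta-1}{A-\cos\theta},\quad \sin\vartheta=\frac{\tau\sin\theta}{A-\cos\theta}\,.
\end{equation}
The map $\theta\mapsto\vartheta$ is an odd increasing diffeomorphism of $[-\pi,\pi]$, and it tends uniformly to the identity as $A\to\infty$. The top circle $\vartheta=\pi/2$ corresponds to $\cos\theta=1/A$. The distance to the axis is
\begin{equation}
    \rho(\theta)=A+\cos\vartheta=\frac{\tau^2}{A-\cos\theta}\,.
\end{equation}
Write $\langle\,\cdot\,\rangle=\frac1\pi\int_0^\pi\cdot\rd\phi$, and define
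\begin{equation}\label{kdef}
    \psi=\rho^q,\quad k(x)=g(d(x)),\quad g(d)=\big\langle(2\cosh d-2\cos\phi)^{-q}\big\rangle,\quad \sinh\frac{d(x)}2=\frac{|\sin(x/2)|}{\tau}\,.
\end{equation}
For $0<x<2\pi$ we have
\begin{equation}\label{dprime}
    d'=\frac{\cos(x/2)}{\sqrt{\tau^2+\sin^2(x/2)}},\quad T:=\tanh\frac d2=\frac{\sin(x/2)}{\sqrt{\tau^2+\sin^2(x/2)}}\in\Big(0,\frac1A\Big]\,.
\end{equation}
With $E:=(d')^2$ and $j:=-d''$, this gives
\begin{equation}\label{Ej}
    j=\frac T2(1+E),\quad E+T^2=\frac{1+E}{A^2}\,.
\end{equation}

\begin{lemma}\label{lem_k}
    Let $0<s\le1$, and let $\bx,\by\in\cT$ have toroidal angles $\theta,t$. The average of $|\bx-\by|^{-s}$ over the rotations of $\by$ about the axis equals
    \begin{equation}
        \frac{k(\theta-t)}{\psi(\theta)\psi(t)}\,.
    \end{equation}
    Moreover,
    \begin{equation}\label{gseries}
        g(d)=\sum_{n\ge0}a_n^2\,e^{-(q+2n)d}\,.
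    \end{equation}
    The function $k$ is positive, even and $2\pi$-periodic, and it is smooth with $k''>0$ on $(0,2\pi)$. If $s<1$, then $k$ is continuous on $\mathbb{R}$, $k'$ is locally integrable, and $xk'(x)\to0$ as $x\to0$.
\end{lemma}

\begin{proof}
By \eqref{theta}, the squared distance between the two points of one meridian with angles $\theta,t$ is $4\tau^{-2}\rho(\theta)\rho(t)\sin^2\frac{\theta-t}2$. If $\phi$ is the difference of the longitudes of $\bx$ and $\by$, then adding $4\rho(\theta)\rho(t)\sin^2\frac\phi2$ gives
\begin{equation}\label{dist}
    |\bx-\by|^2=\rho(\theta)\rho(t)\big(2\cosh d(\theta-t)-2\cos\phi\big)\,.
\end{equation}
This proves the first statement. Since $2\cosh d-2\cos\phi=e^d|1-e^{-d+i\phi}|^2$, the binomial series and Parseval's identity give \eqref{gseries}. For $p>0$ we have $(e^{-pd})''=(p^2E+pj)e^{-pd}>0$, and thus $k''>0$. If $s<1$, then $\sum a_n^2<\infty$ because $a_n=O(n^{q-1})$, so $k$ is continuous. The statements on $k'$ follow from continuity and convexity.
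\end{proof}

Let $\bar\mu_s$ be the distribution of $\theta$ under $\mu_s$, and let $\nu_s=\psi^{-1}\bar\mu_s$. These are even measures on $\mathbb{R}/2\pi\mathbb{Z}$. By Lemma \ref{lem_k}, the potential of $\mu_s$ on $\cT$ is
\begin{equation}\label{Ured}
    U_s(\theta)=\frac{(k*\nu_s)(\theta)}{\psi(\theta)}\,.
\end{equation}

With $u=\cos\theta$, we have
\begin{equation}\label{psi2}
    \psi''(\theta)=q\,\psi(\theta)\,\frac{q+1-Au-qu^2}{(A-u)^2}\,.
\end{equation}
The numerator is decreasing in $u\in[-1,1]$. It is positive at $u=1/A$, and negative at $u=1$ and at $u=(q+1)/A$. Hence there is $\theta_0\in(0,\pi/2)$ such that
\begin{equation}\label{theta0}
    \psi''<0\ \textnormal{ on }[0,\theta_0),\quad \psi''>0\ \textnormal{ on }(\theta_0,\pi],\quad \frac1A<\cos\theta_0<\frac{q+1}A\,.
\end{equation}
To deal with the arc $(\theta_0,\pi]$, we define
\begin{equation}\label{L}
    \cL f=f^{(4)}+\alpha_2f''+\alpha_0f,\quad \alpha_2=1-6(q+1)\lambda,\quad \alpha_0=3q(q+1)\lambda^2\,.
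\end{equation}

\begin{lemma}\label{lem_L}
    Assume $A\ge2$ and $0<s<1$. Then
    \begin{equation}\label{Lpsi}
        \cL\psi<0\quad\textnormal{on }[\theta_0,\pi)\,,
    \end{equation}
    and
    \begin{equation}\label{Lk}
        \cL k>0\quad\textnormal{on }(0,2\pi)\,.
    \end{equation}
\end{lemma}

The proof occupies the next section. This lemma is the only reason for the assumption $R\ge2r$ in Theorem \ref{thm_main}.

\section{Proof of Lemma \ref{lem_L}}\label{sec_ineq}

In this section $A\ge2$ and $0<q<\frac12$. In particular $\lambda\le\frac13$ and $T\le\frac12$.

\subsection{Proof of \eqref{Lpsi}}

Let $\theta\in[\theta_0,\pi)$ and $u=\cos\theta$, and introduce the positive numbers
\begin{equation}
    P=\frac{1-u^2}{A-u},\quad Y=(1-\lambda)(1+u)=u+\lambda(A-u)\,.
\end{equation}
On functions of $u$ we have
\begin{equation}
    \partial_\theta^2=(1-u^2)\partial_u^2-u\partial_u,\quad \partial_\theta^4+\partial_\theta^2=(1-u^2)^2\partial_u^4-6u(1-u^2)\partial_u^3+3(2u^2-1)\partial_u^2\,.
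\end{equation}
Since $\psi$ is a multiple of $(A-u)^{-q}$, we get $\cL\psi=q(q+1)(A-u)^{-2}\psi\, Q$, where
\begin{equation}\begin{split}
    Q={}&(q+2)(q+3)P^2-6(q+2)uP+3(2u^2-1)\\
    &-6\lambda(A-u)\big((q+1)P-u\big)+3\lambda^2(A-u)^2\\
    ={}&(q+2)(q+3)P^2-3(A+u)P-6(q+1)PY+3Y^2\,.
\end{split}\end{equation}
The condition $\psi''\ge0$ reads $u\le(q+1)P$, and it implies $\frac{(A-1)u}{1-u}\le(q+1)(1+u)$. Therefore
\begin{equation}
    \frac{Y^2}P=(1-\lambda)^2\Big(A+u+\frac{2(A-1)u}{1-u}\Big)\le(1-\lambda)^2(A+u)+2(q+1)(1-\lambda)Y\,,
\end{equation}
and
\begin{equation}
    \frac QP\le(q+2)(q+3)P-6(q+1)\lambda Y-\frac{3(2A+1)}{(A+1)^2}(A+u)\,.
\end{equation}
From $\frac{1-u}{A-u}\le2\lambda$ and $1-\lambda\ge\frac23$ we get $3\lambda Y\ge P$. So the first two terms add up to at most $(q^2+3q+4)P<6P$. Also $\frac{P}{A+u}=\frac{1-u^2}{A^2-u^2}\le A^{-2}$. Hence
\begin{equation}
    \frac QP<\frac{3(A+u)}{(A+1)^2}\Big(2\Big(1+\frac1A\Big)^2-(2A+1)\Big)<0\,,
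\end{equation}
which proves \eqref{Lpsi}. \qed

\subsection{Inequalities for the derivatives of $g$}

Denote
\begin{equation}
    m_i=(-1)^i\frac{g^{(i)}(d)}{g(d)}>0,\quad z=\frac{m_1}q,\quad c=\coth d=\frac{1+T^2}{2T},\quad D=c-1=\frac{(1-T)^2}{2T}\,.
\end{equation}
Notice that $D\ge\frac14$, since $T\le\frac12$.

\begin{lemma}\label{lem_mom}
    We have
    \begin{equation}\label{mom1}
        1\le z\le1+qD,\quad m_2=q^2(2cz-1)\,,
    \end{equation}
    and
    \begin{equation}\label{mom2}
        m_3\ge\Big(q+\frac12\Big)(2c-1)\,m_2,\quad m_4\ge c(2c-1)\,m_2\,.
    \end{equation}
\end{lemma}

\begin{proof}
Let $X=e^{-2d}$, so that $D=\frac{2X}{1-X}$. By \eqref{gseries},
\begin{equation}
    z-1=\frac2q\cdot\frac{\sum na_n^2X^n}{\sum a_n^2X^n}\,.
\end{equation}
Since $(n+1)a_{n+1}^2=\frac{(n+q)^2}{n+1}a_n^2\le(n+q^2)a_n^2$, induction gives $na_n^2\le q^2\sum_{i<n}a_i^2$. Multiplying by $X^n$ and summing, we get the bounds on $z$.

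The recurrence $n^2a_n^2=(n-1+q)^2a_{n-1}^2$ is equivalent to the equation $g''+2qc\,g'+q^2g=0$. This gives the formula for $m_2$. Differentiating the equation twice in $d$, with $\partial_dc=1-c^2$, we obtain
\begin{equation}\label{m34}\begin{split}
    m_3&=2qc\,m_2+\big(2q(c^2-1)-q^2\big)m_1\,,\\
    m_4&=2qc\,m_3+\big(4q(c^2-1)-q^2\big)m_2+4qc(c^2-1)m_1\,.
\end{split}\end{equation}
The first line and \eqref{mom1} give
\begin{equation}
    \frac{m_3-(q+\frac12)(2c-1)m_2}{q^2}=2qDz+\Big(2D-\frac12\Big)+(z-1)(q+D-1)\ge2qD-(z-1)\ge0\,.
\end{equation}
Next we use the first line of \eqref{m34} to eliminate $(c^2-1)m_1$ from the second. Since $2q^2c\,m_1=qm_2+q^3$, we get
\begin{equation}\begin{split}
    m_4&=2(q+1)c\,m_3-q(q+3)m_2+q^3\\
    &\ge\big((1+3q+2q^2)\,c(2c-1)-3q-q^2\big)m_2\ge c(2c-1)\,m_2\,,
\end{split}\end{equation}
where the last step uses $c(2c-1)\ge1$.
\end{proof}

\subsection{Proof of \eqref{Lk}}

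{\bf Step 1}: a lower bound for $\cL k$.

From \eqref{Ej} and $T'=\frac12(1-T^2)d'$ we obtain
\begin{equation}
    j'=\frac{d'}4(1+E)(1-3T^2),\quad j''=-\frac j4\big(1-3T^2+9E-15ET^2\big)\,.
\end{equation}
The second formula can be written as $j''+j=3cj^2-3jE(1-T^2)$. By the chain rule,
\begin{equation}
    \frac{k''}k=m_2E+m_1j,\quad \frac{k^{(4)}}k=m_4E^2+6m_3Ej+m_2(3j^2-4d'j')+m_1j''\,.
\end{equation}
Inserting these into \eqref{L}, we find
\begin{equation}\label{Lkid}
    \frac{\cL k}{3qk}=(q+1)(\lambda-zj)^2+j^2V-zjE(1-T^2)+\frac{m_2}{3q}Eh\,,
\end{equation}
where
\begin{equation}\begin{split}
    V&=\frac{m_2}q+cz-(q+1)z^2\,,\\
    h&=\Big(\frac{m_4}{m_2}-1\Big)E+6j\Big(\frac{m_3}{m_2}+T\Big)-6(q+1)\lambda\,.
\end{split}\end{equation}
By \eqref{mom1},
\begin{equation}
    V=(2q+1)Dz-(z-1)\big((q+1)z-q\big)\ge(1+q-q^2)Dz\,.
\end{equation}
Denote
\begin{equation}\label{N}
    N=E(1-T^2)-Dj=E(1-T^2)-\frac14(1-T)^2(1+E)\,.
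\end{equation}
Then \eqref{Lkid} implies
\begin{equation}\label{Lklow}
    \frac{\cL k}{3qk}\ge(\lambda-zj)^2+zj\big(q(1-q)Dj-N\big)+\frac{m_2}{3q}Eh\,.
\end{equation}
By \eqref{mom2} and the identities $T(2c-1)=1-T+T^2$ and $c(2c-1)-1=\frac{(1-T)(1-T^3)}{2T^2}$, we have
\begin{equation}\label{hlow}
    h\ge h_0+q\big(3(1+E)(1-T+T^2)-6\lambda\big)\ge h_0+\frac q4\,,
\end{equation}
where
\begin{equation}\label{h0}
    h_0=\frac{(1-T)(1-T^3)}{2T^2}E+\frac32(1+E)(1-T+3T^2)-6\lambda\,.
\end{equation}
In the next two steps we write $\epsilon=1/A$, so that $T\le\epsilon\le\frac12$ and $\lambda=\frac\epsilon{1+\epsilon}$.

\medskip
{\bf Step 2}: the case $N\le0$.

The inequality $(2\epsilon-1)^2(\epsilon+2)\ge0$ is equivalent to $6\lambda\le\frac43+\frac83\epsilon^2$. By \eqref{Ej}, we also have $\epsilon^2=T^2+E(1-\epsilon^2)\le T^2+E(1-T^2)$. Hence
\begin{equation}
    h_0\ge\Gamma E+\frac16-\frac32T+\frac{11}6T^2\ge\Gamma E-\frac17\,,
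\end{equation}
where $\Gamma$ is given by
\begin{equation}\begin{split}
    T^2\,\Gamma&=\frac12(1-T)(1-T^3)-T^2\Big(\frac76+\frac32T-\frac{43}6T^2\Big)\\
    &\ge\frac7{32}-T^2\Big(\frac{23}{12}-7T^2\Big)\ge\frac7{32}-\frac{529}{4032}>\frac1{12}\,.
\end{split}\end{equation}
By \eqref{hlow} we get $h\ge(1-q)(\Gamma E-\frac17)$. Minimizing the resulting quadratic in $E$ gives
\begin{equation}
    Eh\ge-\frac{1-q}{196\,\Gamma}\ge-(1-q)\frac{3T^2}{49}\,.
\end{equation}
Since $0<m_2\le2q^2cz$, it follows that
\begin{equation}
    \frac{m_2}{3q}Eh\ge-q(1-q)z\,\frac{T(1+T^2)}{49}>-q(1-q)z\,\frac T{32}\,.
\end{equation}
On the other hand $Dj^2\ge\frac18T(1-T)^2\ge\frac T{32}$. Thus the right-hand side of \eqref{Lklow} is positive.

\medskip
{\bf Step 3}: the case $N>0$.

By \eqref{Ej} we have $E(1-T^2)=(1+E)(\epsilon^2-T^2)$, and so
\begin{equation}\label{N2}
    N=\frac{1+E}4\big(2T-5T^2-(1-4\epsilon^2)\big)\,.
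\end{equation}
Thus $N>0$ forces $\omega:=\frac25-T>0$. By \eqref{N}, it also forces $E>\frac{1-T}{3+5T}$. We insert the last bound and $6\lambda\le2$ into \eqref{h0} and get
\begin{equation}
    (3+5T)h_0\ge\frac{1-T^3}2\Big(\frac{1-T}T\Big)^2+\big(18T^3+12T^2-10T\big)\,.
\end{equation}
Here $\frac{1-T^3}2\ge\frac7{15}$. The square and the cubic are convex on $(0,1)$, so they lie above their tangent lines at $T=\frac25$. This gives
\begin{equation}
    (3+5T)h_0\ge\frac7{15}\Big(\frac94+\frac{75}4\omega\Big)-\frac{116}{125}-\frac{206}{25}\omega>0\,.
\end{equation}
Hence $h>0$. With $\zeta=N-\frac12qDj$, we deduce from \eqref{Lklow} and $q<\frac12$ that
\begin{equation}\label{Lklow2}
    \frac{\cL k}{3qk}>(\lambda-zj)^2-zj\zeta\,.
\end{equation}
If $\zeta\le0$ we are done, so assume $\zeta>0$. We have $1\le1+E=\frac{1-T^2}{1-\epsilon^2}\le\frac43(1-T^2)$. Therefore \eqref{N2} gives
\begin{equation}
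    j+2N\le\frac23(1-T^2)(3T-5T^2)-\frac12(1-4\epsilon^2)\,.
\end{equation}
The first term on the right is at most $\frac4{15}$ for $T\le\frac15$, and at most $\frac23\cdot\frac{24}{25}\cdot\frac9{20}$ for $T\ge\frac15$. Both numbers are less than $\frac7{24}$. Moreover $\frac13-\lambda=\frac{1-2\epsilon}{3(1+\epsilon)}\le\frac12(1-4\epsilon^2)$. Thus $j+2N\le\lambda-\frac1{24}$, and \eqref{mom1} gives
\begin{equation}
    zj\le j+qDj=j+2N-2\zeta\le\lambda-\frac1{24}-2\zeta\,.
\end{equation}
In particular $zj\le\frac13$, and
\begin{equation}
    (\lambda-zj)^2\ge\Big(\frac1{24}+2\zeta\Big)^2\ge\frac\zeta3\ge zj\zeta\,.
\end{equation}
In view of \eqref{Lklow2}, the proof of \eqref{Lk} is complete. \qed

\section{A maximum principle along the meridian}\label{sec_max}

We first prove a comparison lemma for $\cL$.

\begin{lemma}\label{lem_comp}
    Let $0<s<1$ and $0<\delta\le\pi-\theta_0$. Suppose $y\in C^3([-\delta,\delta])\cap C^4((-\delta,\delta))$ is even and $\cL y>0$ on $(0,\delta)$. Then the three inequalities
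    \begin{equation}\label{three}
        y(\delta)\le0,\quad y'(\delta)\ge0,\quad y''(\delta)\le0
    \end{equation}
    cannot all hold.
\end{lemma}

\begin{proof}
We construct an even function $\varphi$ with
\begin{equation}\label{test}
    \cL\varphi=0,\quad\varphi>0\ \textnormal{ on }[0,\delta),\quad\varphi(\delta)=0,\quad\varphi''(\delta)\le0\,.
\end{equation}
Let $\kappa_{1,2}=-\frac14\alpha_2\pm\frac12\sqrt{\alpha_0}$. Let $\mathsf c_i$ and $\mathsf s_i$ solve $f''=\kappa_if$ with initial data $(1,0)$ and $(0,1)$ at the origin. Since $2(\kappa_1+\kappa_2)=-\alpha_2$ and $(\kappa_1-\kappa_2)^2=\alpha_0$, the even functions $\mathsf c_1\mathsf c_2$ and $\mathsf s_1\mathsf s_2$ are annihilated by $\cL$. By \eqref{L} we have $\kappa_i>-\frac14$, so $\mathsf c_i>0$ on $[0,\pi]$. The quotients $\mathsf t_i=\mathsf s_i/\mathsf c_i$ vanish at $0$ and have derivative $\mathsf c_i^{-2}>0$. Therefore
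\begin{equation}
    \varphi=\mathsf t_1(\delta)\mathsf t_2(\delta)\,\mathsf c_1\mathsf c_2-\mathsf s_1\mathsf s_2
\end{equation}
has the first three properties in \eqref{test}, and
\begin{equation}
    \varphi''(\delta)=2\mathsf c_1(\delta)\mathsf c_2(\delta)\big(\kappa_1\mathsf t_1(\delta)^2\cdot\kappa_2\mathsf t_2(\delta)^2-1\big)\,.
\end{equation}
This is negative if $\kappa_1\kappa_2\le0$. It is also negative if both $\kappa_i$ are positive, since then $\kappa_i\mathsf t_i(\delta)^2=\tanh^2(\sqrt{\kappa_i}\delta)$. In the remaining case $\kappa_i=-\omega_i^2$ with $\omega_i>0$, and $\kappa_i\mathsf t_i(\delta)^2=-\tan^2(\omega_i\delta)$. It then suffices to have $(\omega_1+\omega_2)\delta\le\frac\pi2$. This follows from
\begin{equation}
    \omega_1+\omega_2\le\sqrt{\alpha_2}\le1-3(q+1)\lambda,\quad \delta\le\frac\pi2(1+\cos\theta_0)\le\frac\pi2\big(1+3(q+1)\lambda\big)\,,
\end{equation}
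where we used \eqref{theta0} and $1/A\le3\lambda$.

Now assume \eqref{three}, and let $\tilde y=y-y(\delta)$. Since $\alpha_0>0$, we have $\cL\tilde y>0$ on $(0,\delta)$. We integrate by parts against $\varphi$. The boundary terms at $0$ vanish by evenness, and $\varphi'(\delta)\le0$ by \eqref{test}. Hence
\begin{equation}
    0<\int_0^\delta\varphi\,\cL\tilde y\rd x=-\varphi'(\delta)y''(\delta)+\varphi''(\delta)y'(\delta)\le0\,,
\end{equation}
which is absurd.
\end{proof}

The next proposition holds for all even measures, not only for minimizers. Its assumption on the density is satisfied in particular at every point outside the support.

\begin{proposition}\label{prop_max}
    Let $0<s<1$ and $\theta_*\in[0,\pi)$, and assume that $\theta_*\le\theta_0$ or $A\ge2$. Let $\nu\ne0$ be a finite even positive measure on $\mathbb{R}/2\pi\mathbb{Z}$. Suppose that near $\theta_*$ it has a smooth density which vanishes at $\theta_*$. If $U=(k*\nu)/\psi$ satisfies $U'(\theta_*)=0$, then $U''(\theta_*)>0$.
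\end{proposition}

\begin{proof}
The function $U$ is positive, and it is smooth near $\theta_*$. The density is nonnegative, so it vanishes to second order at $\theta_*$. Suppose $U'(\theta_*)=0$ and $U''(\theta_*)\le0$. Then $v=k*\nu-U(\theta_*)\psi$ satisfies
\begin{equation}\label{vjet}
    v(\theta_*)=v'(\theta_*)=0,\quad v''(\theta_*)\le0\,.
\end{equation}
Near $\theta_*$ we can put two derivatives on the density and integrate by parts. There are no boundary terms at $\theta_*$, because $k$ is bounded and $xk'(x)\to0$. Thus
\begin{equation}
    (k*\nu)''(\theta_*)=\int k''(\theta_*-t)\rd\nu(t)>0\,.
\end{equation}
If $\theta_*\le\theta_0$, then $\psi''(\theta_*)\le0$, and this contradicts \eqref{vjet}.

Let $\theta_*>\theta_0$ and $A\ge2$. Let $\nu_1$ and $\nu_2$ be the restrictions of $\nu$ to the arcs $(-\theta_*,\theta_*)$ and $(\theta_*,2\pi-\theta_*)$. Both are even, and $\nu=\nu_1+\nu_2$. Near $\theta_*$ their densities have bounded weak second derivatives. Since $k'$ is integrable, the functions $v_i=k*\nu_i$ are $C^3$ near $\theta_*$.

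The function $v_2$ is nonnegative, even and convex on $(-\theta_*,\theta_*)$. Hence
\begin{equation}\label{v2jet}
    v_2(\theta_*)\ge0,\quad v_2'(\theta_*)\ge0,\quad v_2''(\theta_*)\ge0\,.
\end{equation}
Let $\delta=\pi-\theta_*$ and
\begin{equation}
    y(x)=v_1(\pi-x)-U(\theta_*)\psi(\pi-x)=(v-v_2)(\pi-x),\quad|x|\le\delta\,.
\end{equation}
This function is even, since $v_1$ and $\psi$ are even and $2\pi$-periodic. It is smooth on $(-\delta,\delta)$, and $\cL y>0$ on $(0,\delta)$ by Lemma \ref{lem_L}. By \eqref{vjet} and \eqref{v2jet} it satisfies \eqref{three}. This contradicts Lemma \ref{lem_comp}.
\end{proof}

\section{The signed equilibrium measure}\label{sec_sigma}

To decide whether the support is all of $\cT$, we drop the positivity constraint and solve $k*\sigma=\psi$ on the whole circle. The use of such signed equilibrium measures is standard, see for example \cite{BDS09}. In this section a function $f$ is identified with the measure $f\rd\theta/2\pi$, and $\hat f_n$ are its Fourier coefficients.

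For $b>0$, the binomial series gives
\begin{equation}\label{fourier}
    (2\cosh b-2\cos x)^{-q}=\sum_{n\in\mathbb{Z}}a_{|n|}\Phi_{|n|}(b)e^{inx}\,,
\end{equation}
where
\begin{equation}
    \Phi_n(b)=e^{-(q+n)b}H_n(b),\quad H_n(b)=\sum_{l\ge0}a_l\frac{(q+n)_l}{(n+1)_l}e^{-2lb}\,.
\end{equation}
The last quotient is at most $1$, and its logarithmic derivative in $q$ is at most that of $a_l$. Therefore
\begin{equation}\label{Hbound}
    1\le H_n(b)\le(1-e^{-2b})^{-q},\quad0\le\partial_qH_n(b)\le2\,\partial_q(1-e^{-2b})^{-q}\,.
\end{equation}
Define $\eta>0$ and $b(\phi)$ by $\cosh\eta=A$ and $\sinh\frac{b(\phi)}2=\tau\sin\frac\phi2$. Inside $\langle\,\cdot\,\rangle$, functions of $b$ are evaluated at $b(\phi)$. Then \eqref{kdef} can be written as
\begin{equation}\label{kpsib}
    \psi(x)=(2\tau^2)^q(2\cosh\eta-2\cos x)^{-q},\quad k(x)=\tau^{2q}\big\langle(2\cosh b-2\cos x)^{-q}\big\rangle\,.
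\end{equation}
Denote
\begin{equation}\label{gamman}
    \gamma_n=\hat k_0\,\frac{e^{-n\eta}H_n(\eta)}{H_0(\eta)\langle\Phi_n\rangle},\quad \Lambda_A(s)=\max_\theta\Big(-2\sum_{n\ge1}\gamma_n\cos n\theta\Big)\,.
\end{equation}

\begin{lemma}\label{lem_crit}
    Let $A>1$. The function $\Lambda_A$ is continuous on $(0,1]$, and $\Lambda_A(1)<\tau$. For $0<s<1$, we have $\supp\mu_s=\cT$ if and only if $\Lambda_A(s)\le\tau^s$.
\end{lemma}

\begin{proof}
Since $b(\phi)\le\tau\phi$, we have
\begin{equation}\label{Philow}
    \langle\Phi_n\rangle\ge\big\langle e^{-(n+1)\tau\phi}\big\rangle\ge\frac{1-e^{-\pi\tau}}{\pi(n+1)\tau}\,.
\end{equation}
By \eqref{Hbound} and dominated convergence, $\langle\Phi_n\rangle$ is bounded and continuous for $0<s\le1$. By \eqref{fourier} and \eqref{kpsib}, $\hat k_n=\tau^{2q}a_n\langle\Phi_n\rangle>0$ and $\hat\psi_n=(2\tau^2)^qa_n\Phi_n(\eta)$ for $n\ge0$. Hence the $\gamma_n$ are continuous in $s$ and decay exponentially in $n$, uniformly in $s$. This gives the continuity of $\Lambda_A$. It also shows that the only measure solving $k*\sigma=\psi$ is the real analytic function
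\begin{equation}
    \sigma(\theta)=\sum_{n\in\mathbb{Z}}\frac{\hat\psi_n}{\hat k_n}e^{in\theta}=\frac{\hat\psi_0}{\hat k_0}\Big(1+2\tau^{-s}\sum_{n\ge1}\gamma_n\cos n\theta\Big)\,.
\end{equation}
The minimum of $\sigma$ has the sign of $\tau^s-\Lambda_A(s)$.

Let $0<s<1$. If $\supp\mu_s=\cT$, then $k*\nu_s=W\psi$ with $W>0$ by \eqref{EL}, so $\sigma=\nu_s/W\ge0$. Conversely, if $\sigma\ge0$, then $\nu_s$ is a multiple of $\sigma$ by Proposition \ref{prop_EL}, and it has full support by analyticity. For $s=1$, the equilibrium measure has constant potential and strictly positive density, so $\min\sigma>0$.
\end{proof}

\begin{lemma}\label{lem_thin}
    Let $A\ge2$. Then
    \begin{enumerate}
        \item $\Lambda_A(s)\le C\log A$ for $0<s\le1$;
        \item $\Lambda_A(s)\le C$ and $|\Lambda_A(s)-\Lambda_A(s')|\le C|s-s'|$ for $s,s'\in(0,\frac12]$;
        \item $\Lambda_A(s)\to3\pi/4$ as $(A,s)\to(\infty,0)$.
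    \end{enumerate}
\end{lemma}

\begin{proof}
Since $e^\eta\ge A\ge\tau$, the bounds \eqref{Hbound} and \eqref{Philow} give
\begin{equation}\label{gammabound}
    0<\gamma_n\le C\hat k_0(n+1)A^{1-n}\,.
\end{equation}

{\bf Item 1}: We have $a_n^2\le1/n$ for $n\ge1$, and thus $k\le1-\log(1-e^{-2d})$ by \eqref{gseries}. Since $d(x)\ge|\sin(x/2)|/A$, we get $\hat k_0\le C\log A$, and \eqref{gammabound} applies.

{\bf Item 2}: For $q\le\frac14$ and $n\ge1$ we have $a_n\le Cqn^{q-1}$ and $0\le\partial_qa_n\le Cn^{q-1}(1+\log n)$. Also $d\le\log3$. Hence \eqref{gseries} gives
\begin{equation}\label{ksmall}
    k\ge3^{-q},\quad|k-1|\le Cq,\quad|\partial_qk|\le C\,.
\end{equation}
In particular $\Lambda_A\le C$. For $n\ge1$, \eqref{Hbound} implies
\begin{equation}
    \Phi_n(b)+|\partial_q\Phi_n(b)|\le CF(b),\quad F(b):=b^{-1/2}e^{-3b/4}\,.
\end{equation}
In the variable $\xi=\tau\phi$ we have $\tau\langle\,\cdot\,\rangle=\frac1\pi\int_0^{\pi\tau}\cdot\rd\xi$ and $\sinh\frac b2\ge\frac\xi\pi$. Since $F$ is decreasing,
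\begin{equation}\label{dom}
    F(b(\xi/\tau))\le C\min\{\xi^{-1/2},\xi^{-3/2}\}\,.
\end{equation}
Thus $|\partial_q\langle\Phi_n\rangle|\le C/\tau$. Together with \eqref{Hbound}, \eqref{Philow} and \eqref{ksmall}, this yields $|\partial_q\log\gamma_n|\le C(n+1)$. By \eqref{gammabound} we get $\sum_n|\partial_q\gamma_n|\le C$, which proves the Lipschitz bound.

{\bf Item 3}: In this limit $\hat k_0$, $H_0(\eta)$ and $H_1(\eta)$ tend to $1$, and $\tau e^{-\eta}\to\frac12$. For fixed $\xi$ we have $2\sinh\frac b2\to\xi$. By \eqref{dom} and dominated convergence,
\begin{equation}
    \tau\langle\Phi_1\rangle\to\frac1\pi\int_0^\infty e^{-b}\cosh\frac b2\rd b=\frac4{3\pi}\,.
\end{equation}
Hence $\gamma_1\to3\pi/8$, while $\sum_{n\ge2}\gamma_n\le C/A$ by \eqref{gammabound}.
\end{proof}

\section{Proof of Theorems \ref{thm_main}, \ref{thm_ends} and \ref{thm_thin}}\label{sec_main}

Let $\theta_1$ be the largest point of $\supp\nu_s$ in $[0,\pi]$, and recall the potential $U_s$ from \eqref{Ured}.

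\subsection{Proof of Theorem \ref{thm_main}}\label{sec_main1}

If $\theta_1=0$, then $U_s$ is a multiple of $k/\psi$. Since $k'(0+)<0$ and $\psi'(0)=0$, this function is not minimal at $0$, contrary to \eqref{EL}. Thus $\theta_1>0$.

Suppose $(-\theta_1,\theta_1)\setminus\supp\nu_s$ is nonempty, and let $I$ be one of its components. By \eqref{EL}, $U_s\ge W$ on $I$ and $U_s=W$ at both endpoints. So $U_s$ has a local maximum at some $\theta_*\in I$. By evenness we may assume $0\le\theta_*<\theta_1$, and this contradicts Proposition \ref{prop_max}. Hence $\supp\nu_s=[-\theta_1,\theta_1]$. In other words $\supp\mu_s=\cB_\beta$, where $\beta$ corresponds to $\theta_1$ under \eqref{theta}.

Suppose next that $\theta_1<t<t'\le\pi$ and $U_s(t)\ge U_s(t')$. Since also $U_s(t)\ge U_s(\theta_1)$, the maximum of $U_s$ on $[\theta_1,t']$ is attained at an interior point. This again contradicts Proposition \ref{prop_max}. Therefore $U_s$ is strictly increasing on $[\theta_1,\pi]$.

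Finally, the integral operator with kernel $|\bx-\by|^{-s}$ on the smooth closed surface $\cT$ is a pseudodifferential operator whose principal symbol is a positive multiple of $|\xi|^{s-2}$. It is elliptic, so a distribution is smooth on any open set where its image is smooth \cite[Chapter 7]{Taylor}. Thus $\mu_s$ has a smooth density on $\{|\vartheta|<\beta\}$, where its potential is constant. As $U_s'=U_s''=0$ on $[0,\theta_1)$, Proposition \ref{prop_max} shows that this density has no zero there. \qed

\subsection{Proof of Theorem \ref{thm_ends}}

Item 2 follows at once from Lemma \ref{lem_crit}. For Item 1 it suffices to show that $\theta_1<\theta_0$ when $s$ is small. Indeed, the first two paragraphs of Section \ref{sec_main1} then use Proposition \ref{prop_max} only with $\theta_*<\theta_0$, where it holds for every $A>1$. They give $\supp\mu_s=\cB_\beta$, and $\beta<\pi/2$ because $\cos\theta_0>1/A$.

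Suppose that $\theta_1\ge\theta_0$ along a sequence $s\to0$. After passing to a subsequence, $\bar\mu_s$ converges weakly to an even probability measure $\bar\mu$, and $\theta_1\to\theta_*\in(0,\pi]$. By \eqref{theta0}, $\cos\theta_*\le1/A$. By \eqref{gseries} we have $k=e^{-qd}+O(q^2)$ uniformly. Therefore $(U_s-1)/q$ converges uniformly to
\begin{equation}
    w(\theta)=-\int\log\big(\rho(\theta)\rho(t)e^{d(\theta-t)}\big)\rd\bar\mu(t)\,.
\end{equation}
By \eqref{EL}, $\theta_*$ is a global minimum point of $w$.

First let $\cos\theta_*=1/A$. Then $(-\log\rho)'(\theta_*)=1/\tau$. By \eqref{dprime}, $d$ is Lipschitz, and its left derivative is everywhere strictly less than $1/\tau$. Hence the left derivative of $w$ at $\theta_*$ is positive, which is impossible at a minimum.

Now let $\cos\theta_*<1/A$. Here we use the horizontal monotonicity found in \cite{HSS07}. Let $\rho,\rho'$ be the distances to the axis of the points with angles $\theta,t$, and let $\ell$ be the difference of their heights. Taking $\phi=0$ and $\phi=\pi$ in \eqref{dist}, we get
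\begin{equation}
    2\sqrt{\rho\rho'}\,e^{d/2}=\sqrt{(\rho-\rho')^2+\ell^2}+\sqrt{(\rho+\rho')^2+\ell^2}\,.
\end{equation}
The right-hand side is even and convex in $\rho$. So it is nondecreasing for $\rho>0$, and strictly increasing if $\ell\ne0$. Let $\tilde\theta$ be the point of the outer half of the meridian at the same height as $\theta_*$. Then $w(\tilde\theta)\le w(\theta_*)$. By minimality equality holds, and this forces $\supp\bar\mu\subset\{\theta_*,\tilde\theta\}$. Thus $\bar\mu$ consists of one or two atoms, located at minimum points of $w$. But $w'$ jumps downward at each atom, which is again impossible at a minimum. \qed

\subsection{Proof of Theorem \ref{thm_thin}}

{\bf Step 1}: the critical exponent.

Let $A$ be large. By Item 1 of Lemma \ref{lem_thin}, $\tau^s-\Lambda_A(s)$ is positive on $[\frac12,1)$. By Item 2 and $\partial_s\tau^s\ge\log\tau$, it is strictly increasing on $(0,\frac12]$. By Item 3, it is negative for small $s$. So it has exactly one zero $s_*(A)$, and Lemma \ref{lem_crit} gives the first assertion. We have $\tau^{s_*}=\Lambda_A(s_*)\le C$, and thus $s_*\to0$ as $A\to\infty$. Item 3 then gives $A^{s_*}\to3\pi/4$, which is \eqref{thm_thin_1}.

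\medskip
{\bf Step 2}: the limiting kernel.

To prove \eqref{thm_thin_2}, take a sequence of pairs $(A,s)$ with $A\to\infty$ and $A^s\to\Theta\in[1,\infty]$. If $\Theta>3\pi/4$, then eventually $\beta(A,s)=\pi$ by Step 1. Assume $\Theta\le3\pi/4$, so that $q\to0$, and define $\beta_\infty\in(0,\pi]$ by $B(\beta_\infty)=\Theta$. Since $\beta(A,s)-\theta_1\to0$, it remains to show that $\theta_1\to\beta_\infty$.

We differentiate $g$ in \eqref{kdef} and change the variable of integration by $(\cosh d-\cos\phi)(\cosh d+\cos\phi')=\sinh^2d$. This gives
\begin{equation}
    -g'(d)=q\,(2\sinh d)^{-2q}\big\langle(2\cosh d+2\cos\phi)^q\big\rangle\,.
\end{equation}
By Jensen's inequality, the last average lies between $1$ and $(2\cosh d)^q$. Hence $k(0)-k(x)=q\,d(x)^{1-2q}(1+o(1))$, uniformly in $x$. We also have $\tau d(x)\to2|\sin\frac x2|$, $k\to1$ and $\rho/A=1+A^{-1}\cos\theta+O(A^{-2})$, all uniformly. It follows that
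\begin{equation}\label{Klim}
    \frac{\tau^{1-2q}}q\Big(A^{2q}\frac{k(\theta-t)}{\psi(\theta)\psi(t)}-k(0)\Big)\to K(\theta,t):=-2\Big|\sin\frac{\theta-t}2\Big|-\frac{\cos\theta+\cos t}\Theta\,,
\end{equation}
uniformly in $\theta,t$. For $\Theta=1$ this is the limiting logarithmic kernel of \cite{HSS07}. The Fourier coefficients of $-2|\sin\frac x2|$ with $n\ne0$ are $\frac{4}{\pi(4n^2-1)}>0$. So the energy with kernel $K$ is strictly convex on probability measures, and it has a unique minimizer $\bar\mu_\infty$. By \eqref{Klim}, $\bar\mu_s\to\bar\mu_\infty$ weakly, and the rescaled potentials converge uniformly.

\medskip
{\bf Step 3}: the limiting measure.

We claim that $\bar\mu_\infty=f\rd\theta$, where
\begin{equation}
    f(\theta)=\frac{3\cos\theta+2-\cos\beta_\infty}{8\Theta}\quad\textnormal{for }|\theta|\le\beta_\infty\,,
\end{equation}
and $f=0$ elsewhere. This function is positive on $(-\beta_\infty,\beta_\infty)$, and its integral is $B(\beta_\infty)/\Theta=1$. Up to an additive constant, its $K$-potential is the even $C^1$ function
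\begin{equation}
    w(\theta)=-2\int\Big|\sin\frac{\theta-t}2\Big|f(t)\rd t-\frac{\cos\theta}\Theta\,.
\end{equation}
Let $S=\sin\frac{\beta_\infty}2$, so that $2-\cos\beta_\infty=1+2S^2$. Then
\begin{equation}
    \int\cos\frac t2\,f(t)\rd t=\frac{(12S-8S^3)+4S(1+2S^2)}{8\Theta}=\frac{2S}\Theta\,,
\end{equation}
and therefore
\begin{equation}\label{wout}
    \Theta w(\theta)=2\Big(\sin\frac\theta2-S\Big)^2-(1+2S^2),\quad\beta_\infty\le\theta\le\pi\,.
\end{equation}
In particular $w'(\beta_\infty)=0$; for $\beta_\infty=\pi$ this holds by symmetry. On $(-\beta_\infty,\beta_\infty)$ we have
\begin{equation}
    w''+\frac w4=-2f+\frac{3\cos\theta}{4\Theta}=-\frac{1+2S^2}{4\Theta}\,.
\end{equation}
With the Cauchy data at $\beta_\infty$, this gives $\Theta w=-(1+2S^2)$ on $[-\beta_\infty,\beta_\infty]$. By \eqref{wout}, $w$ is strictly larger outside this interval. Thus $f$ satisfies the Euler-Lagrange conditions for $K$, and the claim follows by convexity.

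Since $\supp\bar\mu_\infty=[-\beta_\infty,\beta_\infty]$, weak convergence gives $\liminf\theta_1\ge\beta_\infty$. By \eqref{EL} and the uniform convergence of the potentials, every limit point of $\theta_1$ is a minimum point of $w$. This gives $\limsup\theta_1\le\beta_\infty$ and completes the proof. \qed

\end{document}
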